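\documentclass[10pt,twocolumn,aps,pra,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Absence of order in driven-dissipative spin models via Fisher information and world lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagrams of driven-dissipative spin models are known mainly from mean field theory, Keldysh field theory, and small-cluster numerics, and these methods disagree. In this paper, we prove bounds that test two field-theoretic predictions. The transverse-field Ising model with spontaneous emission has been predicted to have a first-order transition at strong dissipation. We show that at strong dissipation it has no transition at any Ising coupling. On every graph of degree at most $z$, once the decay rate $\Gamma$ exceeds $6.2\sqrt z$ times the transverse field $\Delta$, the steady state is unique, is reached in logarithmic time, and has exponentially decaying correlations. On the square and cubic lattices, $\Gamma\ge12\Delta$ and $\Gamma\ge14.7\Delta$ suffice. The square-root law is optimal, as we prove that the Bethe lattice can order at $\Gamma/\Delta\propto\sqrt z$. For the XY model with incoherent pumping and interaction-induced loss, we show that the predicted condensate is absent whenever pump and loss exceed a fixed multiple of the hopping, however strong the correlated loss is.
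\end{abstract}
\maketitle

\begin{table*}
\begin{tabular}{|c||c|c|c|}\hline
Model & Mean field & Field theory \cite{MG} & Proved here\\ \hline\hline
\begin{tabular}{c}A: Ising model with\\ spontaneous emission\end{tabular} &
\begin{tabular}{c}Order at every $\Gamma/\Delta$\\ if $J$ is large enough\end{tabular} &
\begin{tabular}{c}First-order transition\\ for $\Gamma>4\Delta$\end{tabular} &
\begin{tabular}{c}No transition at any $J$ for $\Gamma\ge6.2\sqrt z\,\Delta$;\\ order on the Bethe lattice at $\Gamma\propto\sqrt z\,\Delta$\end{tabular}\\ \hline
\begin{tabular}{c}D: XY model with pump\\ and correlated loss\end{tabular} &
No symmetry breaking &
\begin{tabular}{c}Condensate for\\ $\kappa\gg\Gamma_p>\Gamma$\end{tabular} &
\begin{tabular}{c}No condensate at any $\kappa$ for\\ $\Gamma+\Gamma_p>2(1+\sqrt2)z|J|$\end{tabular}\\ \hline
\end{tabular}
\caption{Earlier predictions and the present theorems. The models are labeled as in Ref.~\cite{MG}, and $z$ is the coordination number.\label{tab}}
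\end{table*}

\section{Introduction}

The steady state of a driven-dissipative system does not minimize a known free energy. Most of the inequalities that locate equilibrium phases are therefore unavailable, and phase diagrams are usually drawn from approximations.

Maghrebi and Gorshkov \cite{MG} compared two such approximations for four spin models. They replaced the spins by soft-core bosons, derived effective classical theories from the Keldysh action, and found departures from mean field theory. For the transverse-field Ising model with spontaneous emission (Model A), they predicted that the transition becomes first order at strong dissipation. For an XY model with pumping and correlated loss (Model D), they predicted a condensate that mean field theory does not have.

The first prediction has been debated since. A variational analysis found a first-order line ending at a tricritical point \cite{Overbeck}, while cluster calculations on the square lattice found that the jump is smoothed out as the cluster grows \cite{Jin}. The closest rigorous result is due to Foss-Feig \emph{et al.} \cite{FF} (see also Ref.~\cite{BZ}). They proved that the model is gapped when the transverse field $\Delta$ vanishes. Pointing to the stability theory of Ref.~\cite{Cubitt}, they suggested that the gap may persist for $\Delta\lesssim\Gamma$. This is not automatic, because rapid mixing can be destroyed by weak local perturbations \cite{Montana}. Dobrushin-type and high-noise criteria \cite{MZ,BLMT,TC,Facelli} treat the interaction as a small parameter, so they do not reach the strong couplings at which order is predicted.

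In this paper, we prove the suggestion of Ref.~\cite{FF} with constants independent of the Ising coupling, and we find its optimal dependence on the coordination number $z$. The threshold ratio $\Gamma/\Delta$ scales as $\sqrt z$, whereas it is infinite in both mean field theory and field theory. The proof follows information backward in time through a branching process. This idea, and the square-root threshold that it produces, come from work on noisy classical circuits by Evans and Schulman \cite{ES} and by Polyanskiy and Wu \cite{PW}. We construct a version for Lindblad dynamics, using the quantum Fisher information on the partly diagonal algebras of Ref.~\cite{FF} and an exact similarity transformation of the decay.

For Model D, we use a world-line expansion in the spirit of the equilibrium loop representations of lattice bosons \cite{FFU}. Related dissipative bounds concern single particles \cite{KW}, or one and two dimensions and dynamics with closed density equations \cite{LX}. Our bound holds in every dimension and allows coherent hopping together with arbitrarily strong correlated loss.

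The tools are collected in Sec.~\ref{sec:frame}, and the models are treated in Sec.~\ref{sec:models}. Table~\ref{tab} lists the results.

\section{General framework}\label{sec:frame}

\emph{Quantum master equation.}---We place spin-1/2s, with Pauli matrices $X_i,Y_i,Z_i$, on a graph of degree at most $z\ge2$ and graph distance $d$. States evolve by $\dot\rho=\cL\rho$, and observables by the adjoint generator
\begin{equation}
\cK O=i[H,O]+\sum_L\Big(L^\dagger OL-\tfrac12\{L^\dagger L,O\}\Big).
\end{equation}
For Hermitian $O$, Lindblad's dissipation function \cite{Lindblad} is
\begin{equation}\label{diss}
\cD(O)=\cK(O^2)-\{O,\cK O\}=\sum_L[L,O]^\dagger[L,O].
\end{equation}
We work on finite graphs and obtain constants independent of their size. On an infinite graph with bounded finite-range couplings, the finite-volume evolutions of a local observable converge in norm at each time, independently of bounded boundary terms \cite{NVZ}. Our bounds pass to this limit, and a steady state then means a state invariant under the limiting dynamics.

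\emph{Fisher information.}---Let $\rho^1,\rho^2$ be full-rank states, viewed as linear functionals, and set $\rho=(\rho^1+\rho^2)/2$ and $\nu=(\rho^1-\rho^2)/2$. Hermitian operators form a Euclidean space with inner product $\langle A,B\rangle=\rho(\{A,B\})/2$ and norm $\|\cdot\|_\rho$. For an algebra of observables $\cA$, define
\begin{equation}
F(\cA)=\max_{B=B^\dagger\in\cA}\big[2\nu(B)-\|B\|_\rho^2\big].
\end{equation}
This is the quantum Fisher information \cite{BC} of the family $\rho+x\nu$ at $x=0$, for an observer restricted to $\cA$. The maximizer $O$ is characterized by $\nu(B)=\langle O,B\rangle$ for all Hermitian $B\in\cA$. For such $B$,
\begin{equation}\label{square}
2\nu(B)-\|B\|_\rho^2=F(\cA)-\|O-B\|_\rho^2,
\end{equation}
and $|\nu(B)|\le\sqrt F\,\|B\|_\rho$. Since $-\rho\le\nu\le\rho$, we have $F\le1$. If $\cA\subset\cA^+$ and $O^+$ is the maximizer for $\cA^+$, Eq.~(\ref{square}) gives
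\begin{equation}\label{pyth}
F(\cA^+)-F(\cA)=\|O^+-O\|_\rho^2 .
\end{equation}

Suppose that the expectation values of $\cA$ evolve with the same $\cK$ in both states. Because $O$ is a maximizer, it can be held fixed when differentiating, so that
\begin{equation}\label{Fdot}
\dot F=2\big[\nu(\cK O)-\langle O,\cK O\rangle\big]-\rho\big(\cD(O)\big).
\end{equation}
The right-hand side is a sum over the terms of $\cK$. The bracket vanishes for every term that maps $O$ into $\cA$, however large that term is. This is why the Ising coupling will drop out.

Full rank is no restriction. It is preserved by the dynamics, and our final bounds are continuous in the initial states.

\emph{Comparison principle.}---Let $\cG$ generate a Markov chain on a finite set. Suppose that $\dot F\le\cG F$ and $\dot U\ge\cG U$ on a subset, that $F\le U$ outside this subset, and that $F\le U$ everywhere at $t=0$. Then $F\le U$ at all times, because the off-diagonal rates of $\cG$ are nonnegative.

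\section{Driven-dissipative models}\label{sec:models}

\subsection{Transverse-field Ising model with strong spontaneous emission}\label{sec:A}

We consider $H=H_x+\Delta\sum_iZ_i$ with $\Delta\ge0$,
\begin{equation}\label{HA}
H_x=-\sum_{\langle ij\rangle}J_{ij}X_iX_j-\sum_ih_iX_i,
\end{equation}
and $L_i=\sqrt\Gamma\,\sigma_i^-$. Model A has $J_{ij}=J$ and $h_i=0$. We allow couplings and longitudinal fields of any sign and size.

\textbf{Mean field and field theory}---Mean field theory gives a ferromagnet for $zJ>\Delta+\Gamma^2/(16\Delta)$. The field theory of Ref.~\cite{MG} has the same instability line. Its quartic coupling is proportional to $1-(\Gamma/4\Delta)^4$, which suggests a first-order transition for $\Gamma>4\Delta$. In both theories, a large enough $J$ produces order at every finite $\Gamma/\Delta$.

\textbf{Exact result}---Let $c_4=12$, $c_6=14.7$, and $c_z=6.2\sqrt z$ for all other $z$.

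\begin{theorem}\label{thm1}
Let $\Gamma\ge c_z\Delta$. There are constants $C,\mu,\alpha>0$, depending only on $z$, with the following property. Let $A$ be an observable on a finite set $R$. Consider two evolutions with arbitrary initial states, whose parameters $J_{ij}$ and $h_i$ differ only at distance $r$ or more from $R$ ($r=\infty$ is allowed). Then
\begin{equation}\label{main}
\big|\langle A\rangle^1_t-\langle A\rangle^2_t\big|\le C\,|R|\,\|A\|\,\big(e^{-\mu\Gamma t}+e^{-\alpha r}\big).
\end{equation}
\end{theorem}

We set $\Gamma=1$ and prove the theorem in four steps.

\emph{Dephased picture.}---For $0<\lambda\le1$, let $\Lambda_\lambda$ be the single-site channel that fixes $X$ and multiplies $Y$ and $Z$ by $\lambda$. It is a mixture of the identity and conjugation by $X$, so it commutes with the evolution under $H_x$. Its inverse, also when acting on one site of a larger system, has norm at most $1/\lambda$.

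If $\Lambda$ is a product of such channels, the states $\rho\circ\Lambda$ evolve with $\Lambda^{-1}\cK\Lambda$. In this generator $H_x$ is unchanged, and the remaining single-site part is
\begin{align}
\cK_\lambda X&=-\tfrac12X-(2\Delta/\lambda)Y,\nonumber\\
\cK_\lambda Y&=-\tfrac12Y+2\lambda\Delta X,\qquad \cK_\lambda Z=-Z-\lambda .\label{Kl}
\end{align}
We will use the values
\begin{equation}
\lambda_k=\sqrt{k/(k+1)} .
\end{equation}
Decompose $O=O_\parallel+O_\perp$ into parts that commute and anticommute with $X$ at the site in question. Appendix~\ref{appA} shows that $\cK_{\lambda_k}$ is a Lindblad generator for every $k\ge1$, and that its dissipation function obeys
\begin{equation}\label{slack}
\cD(O)\ge\frac{\beta}{k+1}\,O_\perp^2,\qquad \beta=1-\frac4{c_z^2}.
\end{equation}
Thus, in the dephased picture, spontaneous emission contains a strictly positive amount of pure dephasing along the Ising axis.

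\emph{A branching process.}---A configuration $s$ consists of a set of sites $S$ and a level $k_i\in\{0,1,2,\dots\}$ for each $i\in S$. We call a site \emph{quantum} if $k_i\ge1$, and we require that all neighbors of a quantum site belong to $S$. A site of level zero is \emph{locked} if it has a quantum neighbor, and \emph{free} otherwise.

Let $\cA_s$ be generated by all operators on the quantum sites and by $X_j$ on the sites of level zero. Then $[H_x,\cA_s]\subset\cA_s$. Let $\Lambda_s$ act with $\lambda_{k_i}$ on each quantum site and with $\lambda_6$ on every other site. We write $F_s(t)$ for the Fisher information of $\cA_s$, computed from the two evolving states composed with $\Lambda_s$.

Put $P=14/(3c_z^2)$, so that $4\Delta^2/\lambda_6^2\le P$. Let $\cG$ generate the following moves.
\begin{enumerate}
\item[(a)] A quantum site drops from level $k$ to $k-1$ at rate $\beta k^2/(k+1)$.
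\item[(b)] A free site is removed from $S$ at rate $1/2$.
\item[(c)] A site of level zero is promoted to level $6$, and its missing neighbors join $S$ at level zero. The rate is $2P$ for a free site and $P$ for a locked site.
\end{enumerate}
We claim that
\begin{equation}\label{FG}
\dot F_s\le(\cG F)_s
\end{equation}
whenever all sites of $S$ are at distance less than $r$ from $R$. For such $s$ the two generators agree on $\cA_s$, so Eq.~(\ref{Fdot}) applies. Neither $H_x$ nor the sites outside $S$ contribute to it. We estimate the contribution of each site in $S$.

First take a quantum site of level $k$. Its generator preserves $\cA_s$, so by Eq.~(\ref{slack}) it contributes at most $-\beta\|O_\perp\|_\rho^2/(k+1)$. Let $s'$ be the result of move (a), and put $\xi=\lambda_{k-1}/\lambda_k$. The new functionals are $\rho'(B)=\rho(B_\parallel+\xi B_\perp)$, and likewise for $\nu'$. The trial operator $B=O_\parallel+\xi O_\perp$ lies in $\cA_{s'}$, also when $k=1$ and $\xi=0$. It gives
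\begin{align}
F_{s'}\ge{}&2\nu(O_\parallel)-\|O_\parallel\|_\rho^2\nonumber\\
&+\xi^2\big[2\nu(O_\perp)-2\langle O_\parallel,O_\perp\rangle-\|O_\perp\|_\rho^2\big]\nonumber\\
={}&F_s-(1-\xi^2)\|O_\perp\|_\rho^2 .
\end{align}
The equality uses Eq.~(\ref{square}) and $\nu(O_\perp)=\langle O,O_\perp\rangle$. Since $1-\xi^2=1/k^2$, the site contributes at most $\beta k^2(F_{s'}-F_s)/(k+1)$. This is the term of move (a).

Next take a site $j$ of level zero. Write $O=O_0+X_jO_1$, where $O_0$ and $O_1$ are Hermitian and do not act on $j$, and put $\eta=\rho(O_1^2)$. Equation (\ref{Kl}) gives
\begin{equation}
\cK_{\lambda_6}O=-\tfrac12X_jO_1-\frac{2\Delta}{\lambda_6}Y_jO_1,\qquad\cD(O)=O_1^2 .
\end{equation}
The first term of $\cK_{\lambda_6}O$ lies in $\cA_s$. The second lies in $\cA_{s^+}$, where $s^+$ is the result of move (c). Since $\Lambda_{s^+}=\Lambda_s$, this move only enlarges the algebra. By Eq.~(\ref{pyth}) and the Cauchy-Schwarz inequality, the contribution of $j$ is
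\begin{align}
&-\frac{4\Delta}{\lambda_6}\langle O^+-O,Y_jO_1\rangle-\eta\nonumber\\
&\quad\le2\sqrt{P\eta\,(F_{s^+}-F_s)}-\eta\nonumber\\
&\quad\le\frac P\theta\,(F_{s^+}-F_s)-(1-\theta)\eta \label{young}
\end{align}
for any $\theta>0$. For a locked site we choose $\theta=1$, and for a free site $\theta=1/2$.

If $j$ is free, removing it gives an allowed configuration $s^-$ whose algebra contains $O_0$. Equation (\ref{square}) then yields $F_s-F_{s^-}\le\|X_jO_1\|_\rho^2=\eta$. These estimates give the terms of moves (b) and (c), and Eq.~(\ref{FG}) follows.

The branching rate $P$ is quadratic in $\Delta$, and each branching adds at most $z$ sites. This is the origin of the square-root law.

\emph{Extinction.}---Define
\begin{equation}
w=z-\tfrac12,\qquad T=\frac1\beta\sum_{k=1}^6\frac{k+1}{k^2},\qquad g=\frac wT .
\end{equation}
The constants $c_z$ are chosen so that
\begin{equation}\label{cond}
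4P(z+w)<1,\qquad zPT(z-1+w)<w ,
\end{equation}
as checked in Appendix~\ref{appB}. Set $w_0=0$ and
\begin{equation}
w_k-w_{k-1}=\begin{cases}g(k+1)/(\beta k^2),&k\le6,\\ 2g/\beta,&k>6.\end{cases}
\end{equation}
Then $w_6=w$, and $w_k$ grows linearly for large $k$. We assign to $s$ the weight
\begin{equation}
W_s=\sum_{j\in S}e^{2\alpha d(j,R)}\,(1+w_{k_j}).
\end{equation}

At $\alpha=0$, the contributions to $\cG W$ are bounded as follows.
\begin{itemize}
\item A free site gives at most $-\frac12+2P(z+w)$.
\item A locked site gives at most $P(z-1+w)$, because one of its neighbors is already in $S$.
\item A quantum site gives $-g$ if $k\le6$, and at most $-gk$ if $k>6$.
\end{itemize}
The first quantity is negative by Eq.~(\ref{cond}). Assign each locked site to one of its quantum neighbors. A quantum site receives at most $z$ of them, and $zP(z-1+w)<g$ by Eq.~(\ref{cond}). Each such group therefore contributes at most a negative constant times $k$, while its weight is at most a constant times $k$.

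The spatial factors of neighboring sites differ by at most $e^{2\alpha}$, so these strict inequalities survive for small $\alpha>0$. Hence
\begin{equation}\label{drift}
\cG W\le-2\mu W,
\end{equation}
with $\alpha,\mu>0$ depending only on $z$.

\emph{Completion of the proof.}---Let $n=|R|$, and keep only levels up to $\max(n,6)$, so that the chain is finite. Put
\begin{equation}
U_s(t)=\big(e^{-2\mu t}+e^{-2\alpha r}\big)W_s .
\end{equation}
Equation (\ref{drift}) gives $\dot U\ge\cG U$. If $S$ is empty, then $F_s=U_s=0$. Otherwise $U_s\ge1\ge F_s$ at $t=0$, and the same holds at all times if $S$ reaches distance $r$. The comparison principle gives $F\le U$.

Now let $s$ have level $n$ on $R$ and level zero on the remaining neighbors of $R$. Then $W_s$ is at most a constant times $n^2$. Moreover, $\Lambda_s^{-1}A\in\cA_s$ and
\begin{equation}
\|\Lambda_s^{-1}A\|\le(1+1/n)^{n/2}\|A\|\le\sqrt e\,\|A\| .
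\end{equation}
The left-hand side of Eq.~(\ref{main}) equals $2|\nu(\Lambda_s^{-1}A)|$, which is at most $2\sqrt{eU_s}\,\|A\|$. This proves Theorem~\ref{thm1}.

\emph{Dynamics and correlations.}---For $r=\infty$, Eq.~(\ref{main}) shows that the steady state is unique, in finite and in infinite volume. When $h_i=0$, the $\mathbb Z_2$ symmetry then forces $\langle X_i\rangle=0$. Taking $R$ to be all $N$ sites gives
\begin{equation}
\|\rho_t-\rho_\infty\|_1\le CNe^{-\mu\Gamma t},
\end{equation}
so the dissipative gap is at least $\mu\Gamma$ and the mixing time is $O(\Gamma^{-1}\log N)$.

For observables $A$ and $B$ at distance $\ell$, compare the model with one in which all bonds halfway between them are switched off. The latter has a product steady state across the cut. Applying Eq.~(\ref{main}) to $A$, $B$, and $AB$ shows that their connected correlation is $O(e^{-\alpha\ell/2})$.

Finally, by Eq.~(\ref{main}), every local steady-state value is a uniform limit of finite-time values in finite systems. It is therefore continuous in $J$, $h$, $\Delta$, and $\Gamma$ throughout the region $\Gamma\ge c_z\Delta$.

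This region contains neither a first-order transition nor a critical point. In three dimensions, the one-loop calculation of Ref.~\cite{Overbeck} places the tricritical point at $(\Delta,\Gamma)/zJ=(0.023,0.35)$, that is, at $\Gamma/\Delta\approx15.2$. That point, as quoted, and any first-order line continuing from it to larger $\Gamma/\Delta$ are excluded by $c_6=14.7$.

\subsection{Transverse-field Ising model on the Bethe lattice}\label{sec:B}

We now show that the growth of $c_z$ as $\sqrt z$ cannot be improved. We take Model A on the infinite tree of degree $z$ and write $\delta=\Delta/\Gamma$.

\begin{theorem}\label{thm2}
There are absolute constants $D,\delta_0>0$ with the following property. If $D/\sqrt z\le\delta\le\delta_0$ and $J=(3\Gamma^2+32\Delta^2)/(32z\Delta)$, the model has one steady state with $\langle X_i\rangle\ge\delta$ at every site and another with $\langle X_i\rangle\le-\delta$ at every site.
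\end{theorem}

\textbf{Mean field}---Set $\Gamma=1$. At this coupling, the mean field equations have the ordered solution
\begin{equation}
y=-\frac2{3+32\delta^2},\quad x=-4\delta y,\quad\zeta=(1+16\delta^2)y
\end{equation}
for $(\langle X\rangle,\langle Y\rangle,\langle Z\rangle)=(x,y,\zeta)$, with $zJx=1/4$. For small $\delta$, it is a valid state and $x\ge2\delta$.

\textbf{Exact result}---We bound the full hierarchy of correlations around this solution. Such hierarchies are familiar from $1/z$ expansions \cite{NS}; here no truncation is made. Define
\begin{equation}
a=\frac{X-x}{4\delta},\qquad b=Y-y,\qquad c=Z-\zeta .
\end{equation}
On a finite subtree, with the missing neighbors replaced by their mean fields, the Hamiltonian is
\begin{equation}
H=\sum_i\big(\delta Z_i-\tfrac14X_i\big)-16\delta^2J\sum_{\langle ij\rangle}a_ia_j
\end{equation}
up to a constant. The single-site part of $\cK$ acts as
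\begin{align}
a&\mapsto-\tfrac12(a+b),\qquad c\mapsto-c-\tfrac12b,\nonumber\\
b&\mapsto-\tfrac12b+\tfrac12c+8\delta^2a .
\end{align}
On an operator that is trivial at $j$, the bond $\langle ij\rangle$ annihilates $a_i$ and acts as
\begin{equation}\label{bond}
b_i\mapsto-\frac{\zeta+c_i}{2zy}\,a_j,\qquad c_i\mapsto\frac{y+b_i}{2zy}\,a_j .
\end{equation}

We use the basis $f=a-b-c$, $u=b+c$, $v=c-b$, in which $a=f+u$. The terms above that map one factor to one factor become
\begin{align}
f_i&\mapsto-\tfrac12f_i,\qquad u_i\mapsto-\tfrac34u_i+\tfrac14v_i,\nonumber\\
v_i&\mapsto-\tfrac34v_i-\tfrac34u_i+\frac1z\sum_j(f_j+u_j),\label{lin}
\end{align}
up to corrections whose coefficients sum to $O(\delta^2)$. The sum runs over the at most $z$ neighbors on which the operator is trivial.

Give $f,u,v$ the weights $\epsilon,10\epsilon,27\epsilon$, where $\epsilon\le1$. A monomial $M$ is a product of these operators on $n$ distinct sites. Its weight $m_M$ is the product of their weights, and the identity has weight one. Write $\cK M=\sum_{M'}K_{MM'}M'$. We claim that
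\begin{multline}\label{hier}
K_{MM}+\sum_{M'\ne M}|K_{MM'}|\frac{m_{M'}}{m_M}\\
\le n\Big[-\frac1{16}+C_0\Big(\delta^2+\epsilon+\frac1{z\delta^2\epsilon^2}\Big)\Big]
\end{multline}
with an absolute constant $C_0$.

The terms in Eq.~(\ref{lin}) contribute at most $-\frac12$ per factor $f$, at most $-\frac34+\frac{27}{40}$ per factor $u$, and at most $-\frac34+\frac{7.5+11}{27}$ per factor $v$. All three numbers are below $-\frac1{16}$. The corrections to Eq.~(\ref{lin}) contribute $O(\delta^2)$ per factor. The remaining terms of Eq.~(\ref{bond}) have bounded total coefficient and add a factor $a_j$ of weight $11\epsilon$, so they contribute $O(\epsilon)$.

It remains to treat bonds with both ends in the support of $M$. With $\bar X=X-x$, and with $p,q\in\{f,u,v\}$, such a bond gives
\begin{equation}
-\frac{iJ}2\Big([X,p]_i\{\bar X,q\}_j+\{\bar X,p\}_i[X,q]_j\Big).
\end{equation}
In the basis $1,f,u,v$, the commutators have bounded coefficients because $[X,a]=0$. The anticommutators have coefficients $O(1/\delta)$. Each such bond thus has coefficients $O(J/\delta)=O(1/(z\delta^2))$ and raises the weight by a factor $O(\epsilon^{-2})$ at most. On a tree there are fewer than $n$ such bonds. This proves Eq.~(\ref{hier}).

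Choose $\epsilon\le1/44$, then $\delta_0$ and $D$, so that each of the three error terms in Eq.~(\ref{hier}) is at most $1/64$. The right-hand side is then negative for $n\ge1$. Start from the product of the mean-field states, in which $\langle M\rangle=0$ for $n\ge1$. At the first time that some $|\langle M\rangle|$ reached $m_M$, Eq.~(\ref{hier}) would make its derivative negative, which is impossible. Hence $|\langle a_i\rangle|\le11\epsilon$ at all times, and
\begin{equation}
\langle X_i\rangle_t\ge x-44\epsilon\delta\ge\delta .
\end{equation}
This bound passes to the infinite tree. Any limit point of the time averages is a steady state that satisfies it, and the $\mathbb Z_2$ symmetry supplies the second state. This proves Theorem~\ref{thm2}.

By Theorems~\ref{thm1} and \ref{thm2}, for large $z$ the supremum of the ratios $\Gamma/\Delta$ at which the Bethe lattice orders for some $J$ lies between $\sqrt z/D$ and $6.2\sqrt z$.

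\subsection{Isotropic XY model with incoherent pumping and correlated loss}\label{sec:D}

We consider
\begin{equation}
H=-J\sum_{\langle ij\rangle}(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+)+\Delta\sum_iZ_i ,
\end{equation}
with Lindblad operators $\sqrt\Gamma\,\sigma_i^-$ and $\sqrt{\Gamma_p}\,\sigma_i^+$ on each site, and $\sqrt\kappa\,\sigma_j^+\sigma_j^-\sigma_i^-$ for each ordered pair of neighbors.

\textbf{Mean field and field theory}---Mean field theory gives $\langle\sigma_i^-\rangle=0$. The field theory of Ref.~\cite{MG}, derived for $\kappa\gg\Gamma,\Gamma_p$, predicts in three dimensions that $\langle\sigma_i^-\rangle\ne0$ for $\Gamma_p>\Gamma$, with no lower limit on $J>0$. The instability arises because pump and loss damp a bosonic amplitude at the rate $(\Gamma-\Gamma_p)/2$. For a spin, the corresponding rate is $\Gamma_\perp=(\Gamma+\Gamma_p)/2$.

\textbf{Exact result}---This damping survives arbitrarily strong correlated loss.

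\begin{theorem}\label{thm3}
Suppose that $p=(1+\sqrt2)z|J|/\Gamma_\perp<1$. For all $\kappa$ and $\Delta$, every steady state satisfies
\begin{equation}
\langle\sigma_j^-\rangle=0,\qquad|\langle\sigma_i^+\sigma_j^-\rangle|\le\frac{p^{\,d(i,j)}}{1-p}.
\end{equation}
\end{theorem}

\emph{Local charges.}---We say that an operator has charge $q_i=+1$ if it is proportional to $\kb\up\dn$ at site $i$, charge $-1$ if it is proportional to $\kb\dn\up$, and charge $0$ if it is diagonal there. The three projections onto fixed $q_i$ are contractions in trace norm.

Let $\cL_0$ be the generator without hopping. Each of its terms commutes with rotations about the $z$ axis of any single spin, and hence conserves every $q_i$. When $q_i=\pm1$, the pump and the single-site loss at $i$ together act as multiplication by $-\Gamma_\perp$.

A hopping term on $\langle ij\rangle$ changes $q_i$ and $q_j$ by opposite units. Each of the two sites therefore switches between neutral and charged. Up to conjugation and exchange of the sites, there are three kinds of vertex.
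\begin{itemize}
\item \emph{Transfer.} The operator $\kb\up\dn_j\otimes\sum_s\kb ss_i\otimes B_s$ is mapped to $iJ\kb\up\dn_i\otimes(\kb\dn\dn_j\otimes B_\dn-\kb\up\up_j\otimes B_\up)$. The norm of this map is at most $|J|$.
\item \emph{Creation.} An operator that is diagonal on both sites, with blocks $B_{ss'}$, is mapped to $iJ\kb\up\dn_i\otimes\kb\dn\up_j\otimes(B_{\dn\up}-B_{\up\dn})$. The norm is at most $|J|$.
\item \emph{Annihilation} of two opposite charges. The norm is at most $2|J|$, as for any commutator with $J\sigma_i^+\sigma_j^-$.
\end{itemize}

\emph{World lines.}---Expand $e^{t\cL}$ in the Dyson series in the hopping, which converges absolutely on a finite graph, and resolve all charges between vertices. Each vertex joins exactly two charged time segments. The segments therefore form lines that do not branch. A line reverses its direction in time, and its charge, at a creation or an annihilation.

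The observable $\sigma_j^-$ selects $q_j=+1$ and all other charges zero at time $t$. The line that starts at $(j,t)$ must then end at time $0$. For $\sigma_i^+\sigma_j^-$ with $i\ne j$, it ends either at time $0$ or at $(i,t)$.

Fix this line, with $n$ vertices and segments of durations $\tau_0,\dots,\tau_n$, and sum over everything else. The only constraint on the other vertices is that they do not touch a site during one of the segments of the line. They resum into an evolution in which the bonds of that site are switched off during the segment.

On each segment, the pump and single-site loss at its site can be replaced by the factor $e^{-\Gamma_\perp\tau_k}$. What remains is a time-dependent Lindblad evolution, which still includes all the correlated loss and is a contraction in trace norm. The contribution of the line is therefore at most $e^{-\Gamma_\perp\sum_k\tau_k}$ times the product of its vertex norms.

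At each vertex there are at most $z$ choices for the next site. In units of $|J|$, the vertex norms form the matrix
\begin{equation}
\begin{pmatrix}1&1\\2&1\end{pmatrix},
\end{equation}
whose rows and columns label the old and new direction (backward, forward). It has the eigenvector $(1,\sqrt2)^T$ with eigenvalue $1+\sqrt2$. Since the line starts backward, the sum over directions is at most $(1+\sqrt2)^n$. The durations $\tau_0,\dots,\tau_{n-1}$ determine the last one, and integrating over them gives at most $\Gamma_\perp^{-n}$.

A line ending at $(i,t)$ has $n\ge d(i,j)$, so these lines contribute at most $p^{\,d(i,j)}/(1-p)$. A line ending at time $0$ has $\sum_k\tau_k\ge t$. Choose $\omega>0$ such that $p_\omega=p\,\Gamma_\perp/(\Gamma_\perp-\omega)<1$. These lines then contribute at most $e^{-\omega t}/(1-p_\omega)$. Both bounds are uniform in the volume and the initial state. Starting from a steady state and letting $t\to\infty$ proves Theorem~\ref{thm3}.

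On the cubic lattice, the condition holds for $\Gamma+\Gamma_p\ge29|J|$. At any fixed $J$ and $\Gamma$, a strong enough pump therefore excludes a condensate for every $\kappa$, although this regime lies inside the ordered phase of the field theory.

The proof is unchanged if $\cL_0$ contains further local terms that commute with all single-site rotations, or if the rates vary in space with $\Gamma+\Gamma_p$ fixed. It thus also covers the anisotropic XY model, Model C of Ref.~\cite{MG}, which has pair-creation amplitude $2J/z$. Flipping one sublattice turns pair creation into hopping, and loss on that sublattice into pumping. Transverse correlations then decay exponentially for $\Gamma>4(1+\sqrt2)J$, within a factor $1+\sqrt2$ of the mean-field threshold $\Gamma=4J$ \cite{Lee}.

\section{Conclusions and outlook}

We have proved that strong spontaneous emission removes the Ising transition altogether, at every coupling (Sec.~\ref{sec:A}). The dissipation needed for this grows as $\sqrt z$, and that law is optimal among graphs of degree $z$ (Sec.~\ref{sec:B}). We have also proved that correlated loss does not produce a condensate of pumped spins when the hopping is below an explicit threshold (Sec.~\ref{sec:D}). In both cases, the theorem holds in a regime where the soft-core field theory predicts order, and it is uniform in the parameter that was expected to produce that order.

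Several questions remain open. Our bounds do not determine the order of any transition in the window $4<\Gamma/\Delta<c_z$, and we have shown that the square-root law is attained only on trees. We have not excluded a condensate in Model D at large hopping. Our results also leave untouched the identification of thermal universality classes at those transitions that do exist.

The proof of Theorem~\ref{thm1} used only that $H_x$ is diagonal and couples each site to at most $z$ others. It therefore applies without change to multi-spin and time-dependent Ising interactions. It would be interesting to extend it to commuting Hamiltonians that are not diagonal in a product basis, such as stabilizer codes.

\appendix

\section{Dephased generator for Sec.~\ref{sec:A}}\label{appA}

With $\sigma^1=X$ and $\sigma^2=Y$, consider
\begin{equation}
O\mapsto i[\Delta'Z,O]+\sum_{a,b=1}^2C_{ab}\Big(\sigma^aO\sigma^b-\tfrac12\{\sigma^a\sigma^b,O\}\Big),
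\end{equation}
where $C_{11}=C_{22}=1/4$ and $C_{12}=C_{21}^*=s+iv$. This generator maps
\begin{align}
X&\mapsto-\tfrac12X+2(s-\Delta')Y,\nonumber\\
Y&\mapsto-\tfrac12Y+2(s+\Delta')X,\qquad Z\mapsto-Z+4v .
\end{align}
It equals $\cK_\lambda$ for $\Delta'=\Delta(\lambda+\lambda^{-1})/2$, $s=\Delta(\lambda-\lambda^{-1})/2$, and $v=-\lambda/4$.

The matrix $C-\mathrm{diag}(\gamma/4,0)$ is positive semidefinite for
\begin{equation}
\gamma=1-16|C_{12}|^2=1-\lambda^2-\frac{4\Delta^2(1-\lambda^2)^2}{\lambda^2}.
\end{equation}
At $\lambda=\lambda_k$ with $k\ge1$,
\begin{equation}
\gamma=\frac{k-4\Delta^2}{k(k+1)}\ge\frac\beta{k+1}>0 .
\end{equation}
Hence $\cK_{\lambda_k}$ is a Lindblad generator, and one of its jump operators can be taken to be $\sqrt{\gamma}\,X/2$. Since $[X,O]=2XO_\perp$, this jump contributes $\gamma O_\perp^2$ to Eq.~(\ref{diss}). The other contributions are positive, which proves Eq.~(\ref{slack}).

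\section{Constants for Sec.~\ref{sec:A}}\label{appB}

We verify Eq.~(\ref{cond}), using $\sum_{k=1}^6(k+1)/k^2<3.942$ and $w=z-1/2$.

For $z=4$ and $c_4=12$, we have $P<0.03241$ and $T<4.055$. The two left-hand sides are below $0.973$ and $3.42$, while $w=3.5$.

For $z=6$ and $c_6=14.7$, we have $P<0.0216$ and $T<4.017$. The two left-hand sides are below $0.994$ and $5.47$, while $w=5.5$.

For $c_z=6.2\sqrt z$, we have $zP<0.1215$ and $\beta>1-0.1041/z$. The first left-hand side is below $8zP<0.972$. For $z\ge3$ we find $zPT<1/2$, so the second is below $z-3/4<w$. For $z=2$ we find $zPT<0.506$, so the second is below $1.27$, while $w=1.5$.

\end{document}
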